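\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Kb}{\mathbf K}
\newcommand{\sK}{\mathsf K}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sA}{\mathsf A}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\title[Exact smoothness conditions for jump-type SDE's]
{Exact conditions for smoothness of the density for jump-type SDE's with non-degenerate drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
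We study the equation $dX(t)=a(X(t))dt+dU_t$ in $\R^m$, where the L\'evy process $U$ may have a singular L\'evy measure $\Pi$ and infinite variation. Three results are obtained. First, for a drift with uniformly invertible Jacobian, $X(t)$ has a $C^k_b$-density once $t\rho>k+m$, where $\rho$ is Kulik's order index. In dimension one this threshold is exact for every such drift and every distribution of the small jumps. Secondly, all tame drifts of finite type give $C^\infty_b$-densities at all times if and only if $\int((\xi,u)^2\wedge1)\Pi(du)/\ln|\xi|\to\infty$ as $|\xi|\to\infty$. Finally, without tameness this condition does not even give absolute continuity, which answers a question of Kulik in the negative.
\end{abstract}

\keywords{L\'evy process, order index, gradual hypoellipticity, regularization by drift}
\maketitle

\centerline{\textsc{Introduction}}
\vskip 10pt

Let $U$ be a L\'evy process in $\R^m$ with L\'evy measure $\Pi$ and no Gaussian part, and let $X(x,\cdot)$ solve
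\begin{equation}\label{sde}
dX(t)=a(X(t))\,dt+dU_t,\qquad X(0)=x .
\end{equation}
We ask when the law $P_{x,t}$ of $X(x,t)$ has a density $p_{x,t}$, and how smooth this density is. This is the hypoellipticity problem for the non-local generator of \eqref{sde}.

The classical methods carry regularity from the noise to the solution. Bismut's method \cite{Bi} needs a regular density of $\Pi$, and Picard's \cite{Pi} needs a power lower bound on the variance of the small jumps. But a drift can also create regularity which the noise lacks, because it turns the randomness of the jump times into randomness of the position. For absolute continuity see Nourdin and Simon \cite{NS}, Kulik \cite{K} and Simon \cite{Si}.

For smoothness the basic result is \cite[Theorem 1.3]{K}. Kulik introduced classes $\Kb_r$ of non-degenerate drifts and order indices $\rho_2\ge\rho_4\ge\dots$ of $\Pi$. Assuming that $\int_{|u|\le1}|u|\,\Pi(du)<\infty$, he proved that for $a\in\Kb_r$ the density has $k$ bounded derivatives when
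\begin{equation}\label{old}
\frac{t\rho_{2r}}{r}>\frac{4e}{e-1}\,(km+m^2+2m-2).
\end{equation}
He also showed that some waiting time is needed, and called this effect gradual hypoellipticity. He conjectured that the finite variation assumption can be removed.

Bally and Cl\'ement \cite{BC} treated scalar equations with state-dependent jumps of finite variation, with a waiting time cubic in $k$. For the scalar \emph{linear} equation, Bodnarchuk and Kulik \cite{BK1} proved that $\rho_2=\infty$ is necessary and sufficient for smoothness at all times. For multidimensional linear equations they gave sufficient conditions \cite{BK1,BK2}.

This paper deals with three problems. The first is the true waiting time. We remove the finite variation assumption and replace \eqref{old} by
$$t\rho_2/r>k+m .$$
For $r=1$ we prove the converse for a class of L\'evy measures which contains all one-dimensional and all rotation invariant ones.

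The second is a necessary and sufficient condition in dimension $m>1$. The indices $\rho_{2r}$ count only jumps lying in cones, and so may vanish for measures carried by curved sets. We give a criterion without cones, valid for drifts of finite type which oscillate boundedly often along segments.

The third is whether the restriction on oscillation is needed. It is: our counterexample has a smooth drift with invertible Jacobian and a law with a singular part. It also settles the question raised in \cite[Section 2.1]{K} on Yamazato's condition.

Instead of iterating an integration-by-parts formula, we estimate the decay rate of the $L_2$-norm of $P_{x,t}$ near a frequency $\la$. If the decay is slow, the solution is almost carried along by the stochastic flow. Averaging over the time of a jump then shows that the decay cannot be slow. This scheme is modelled on the proof of enhanced dissipation in \cite{CKRZ}, and approximate invariance under flows goes back to H\"ormander \cite{Ho}. Frequency weights like ours were used for logarithmic smoothing in \cite{MUXY}. Differentiation with respect to a jump time is taken from \cite{K,NS}. The new step concerns the roughness of $U$. We hide it under an auxiliary noise which is much larger, is asymptotically Brownian, and hardly affects the solution.

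Section 1 states the results and Section 2 discusses them. Section 3 develops the averaging method. Smoothness is proved in Section 4 and irregularity in Section 5. Section 6 contains the counterexample.

\section{Main results}

\subsection{Definitions and notation.}
Throughout, $a\in C^\infty(\R^m,\R^m)$ has bounded derivatives of all orders $\ge1$, and
$$U_t=b_0t+\int_0^t\!\!\int_{|u|>1}u\,\nu(ds,du)+\int_0^t\!\!\int_{|u|\le1}u\,\tilde\nu(ds,du),$$
where $\nu$ is a Poisson measure with intensity $ds\,\Pi(du)$. As in \cite{K}, we assume
\begin{equation}\label{mom}
\int_{|u|>1}|u|^p\,\Pi(du)<\infty\quad\text{for all }p,
\end{equation}
so that $\sup_{s\le t}|X(x,s)|$ has all moments. Nothing is assumed about the small jumps. The point $x\in\R^m$ and the time $t>0$ are arbitrary, and $k\ge0$ is an integer. We write $H^\alpha$ for the $L_2$-Sobolev spaces, $S_m$ for the unit sphere, and
$$V(w,\varrho)=\{u:|(u,w)|\ge\varrho|u|\},\qquad \Delta(y,u)=a(y+u)-a(y).$$

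\begin{dfn}
Put $Q_*(\xi)=\int((\xi,u)^2\wedge1)\,\Pi(du)$, $Q^*(\la)=\int(\la^2|u|^2\wedge1)\,\Pi(du)$ and
$$\rho(\varrho)=\liminf_{\la\to\infty}\frac1{\ln\la}\inf_{w\in S_m}\int_{V(w,\varrho)}\bigl(\la^2(u,w)^2\wedge1\bigr)\,\Pi(du).$$
The \emph{order indices} of $\Pi$ are
$$\rho=\lim_{\varrho\to0+}\rho(\varrho),\qquad \rho_*=\liminf_{|\xi|\to\infty}\frac{Q_*(\xi)}{\ln|\xi|},\qquad \rho^*=\liminf_{\la\to\infty}\frac{Q^*(\la)}{\ln\la}.$$
\end{dfn}

We have $\rho\le\rho_*\le\rho^*$, with equalities if $m=1$. The index $\rho$ is Kulik's $\rho_2$. His $\rho_{2r}$ is obtained by raising the integrand in $\rho(\varrho)$ to the power $r$.

\begin{dfn}[\cite{K}]\label{Kr}
We write $a\in\Kb_r$ if to each $\varrho\in(0,1)$ there corresponds $D\in(0,1]$ with the following property. For all $y\in\R^m$ and $v\in S_m$ there is $w\in S_m$ such that
$$|(\Delta(y,u),v)|\ge D|(u,w)|^r,\qquad u\in V(w,\varrho),\ |u|<D.$$
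\end{dfn}

In particular, $a\in\Kb_1$ if $\sup_y\|\nabla a(y)^{-1}\|<\infty$.

\begin{dfn}
The drift is \emph{of type $r$} if
$$\inf_{y\in\R^m,\,v\in S_m}\ \max_{1\le|\gamma|\le r}|(\partial^\gamma a(y),v)|>0,$$
and \emph{of finite type} if this holds for some $r$. It is \emph{tame} if there is $N$ such that, for all $y$, $v$ and $|u|\le1$, the segment $[0,1]$ splits into at most $N$ intervals on which $s\mapsto(a(y+su),v)$ is monotone.
\end{dfn}

By Taylor's formula, every $a\in\Kb_r$ is of type $r$.

\subsection{The threshold for smoothness of the density.}

\begin{thm}\label{T1}
Let $a\in\Kb_r$. Then $P_{x,t}\in H^\alpha$ for all $\alpha<t\rho/r-m/2$. In particular, $p_{x,t}\in C_b^k(\R^m)$ if $t\rho/r>k+m$.
\end{thm}

\begin{thm}\label{T2}
Let $a\in\Kb_1$ and $\rho=\rho^*<\infty$. Then $P_{x,t}\notin H^\alpha$ for $\alpha>t\rho-m/2$. If $t\rho<k+m$, then $P_{x,t}$ has no density in $W^{k,\infty}(\R^m)$.
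\end{thm}

\begin{cor}
Let $m=1$ and $\inf|a'|>0$. For every $\Pi$ satisfying \eqref{mom},
$$\sup\{\alpha:P_{x,t}\in H^\alpha\}=t\rho-\tfrac12 .$$
A density of class $C^k_b$ exists if $t\rho>k+1$ and does not exist if $t\rho<k+1$.
\end{cor}

\subsection{A criterion without cones.}

\begin{thm}\label{T3}
Let $a$ be of type $r$.

{\bf a.} $P_{x,t}\in H^\alpha$ for $\alpha<ct\rho-m/2$, where $c=c(m,r)>0$.

{\bf b.} If $a$ is tame, then $P_{x,t}\in H^\alpha$ for $\alpha<ct\rho_*-m/2$, where $c=c(m,r,N)>0$.
\end{thm}

\begin{cor}\label{C2}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\rho_*=\infty$;
\item[(ii)] for every tame drift of finite type, $p_{x,t}\in C_b^\infty(\R^m)$ for all $x$ and $t>0$;
\item[(iii)] for the drift $a(y)=y$, $p_{x,t}\in C_b^\infty(\R^m)$ for some $x$ and $t>0$.
\end{itemize}
\end{cor}

\subsection{Failure of absolute continuity.}

\begin{thm}\label{T4}
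For $m=2$ there exist a process $U$ with bounded jumps and $\rho_*=\infty$, a drift with $\sup_y\|\nabla a(y)^{-1}\|<\infty$, and a Lebesgue null set $\mathcal Z$ such that $P_{0,t}(\mathcal Z)\to1$ as $t\to0+$.
\end{thm}

\section{Sufficient conditions, examples and discussion}

\subsection{The noise.}
Suppose that $\Pi$ is the image of a product $\Pi_0(ds)\pi(d\omega)$ under $(s,\omega)\mapsto s\omega$, where $\pi$ is a probability on $S_m$ charging no hyperplane through $0$. Then $\rho(\varrho)\ge\rho^*\inf_w\pi(V(w,\varrho))$, and the infimum tends to $1$ as $\varrho\to0$. So $\rho=\rho^*$, as required in Theorem \ref{T2}. The converse statements in \cite{K} concern $k=0$ (Theorem 1.4), or one-sided scalar noise of finite variation (Proposition 2.4).

For infinite variation, the passage from $\rho_{2r}$ to $\rho$ changes more than a constant.

\begin{ex}
Let $m=1$, $\eps_1=1/2$, $\eps_{n+1}=\exp(-\eps_n^{-3})$ and $\Pi=\sum_n n^{-2}\eps_n^{-2}\delta_{\eps_n}$. For $\eps_{n+1}\le1/\la\le\eps_n$ we have $Q^*(\la)\ge\la^2/(n+1)^2$, so $\rho=\infty$. For $\la=\eps_{n+1}^{-1/4}$, however, $\int(\la^4u^4\wedge1)\Pi(du)=O(\eps_n^{-2})=o(\ln\la)$. Hence $\rho_{2r}=0$ for $r\ge2$, and $\liminf\Pi(|u|>1/\la)/\ln\la=0$. The smoothness given by Theorem \ref{T1} is thus not detected by counting the jumps above a given size.
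\end{ex}

The factor $1/r$ in Theorem \ref{T1} is also exact. The next example adapts the argument of \cite[Proposition 2.4]{K}.

\begin{ex}
Let $m=1$, let $r\ge3$ be odd, and let $a(y)=y^r$ on $[-1,1]$ and $a'\ge1$ elsewhere. Then $a\in\Kb_r$. Let $U$ be the sum of its jumps, with $\Pi=\sum_n(n+1)!\,\delta_{\eps_n}$ and $\eps_n=e^{-n!}$. Clearly $\rho\ge1$, and the values $1/\la=(n+1)!\,\eps_n$ show that $\rho=1$. We claim that $p_{0,t}\in W^{k,\infty}$ forces $t/r\ge k+1$.

Put $y_n=((n+1)!)^2\eps_n=\eps_n^{1-o(1)}$. We have $0\le U_t\le X(0,t)\le CU_t$, and $X(0,t)-U_t\le Cy_n^r$ if $U_t\le y_n$. With probability $\eps_n^{t+o(1)}$ no jump exceeds $\eps_n$, so $P(X(0,t)\le y_n)\ge\eps_n^{t+o(1)}$ by Markov's inequality. The jumps smaller than $\eps_n$ add up to at most $\eps_n^r$, outside an event whose probability is $O(\eps_n^p)$ for every $p$. Outside this event, a value $X(0,t)\le y_n$ lies in one of $\eps_n^{-o(1)}$ intervals $[j\eps_n,j\eps_n+l_n]$, where $l_n=\eps_n^{r-o(1)}$.

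One of these intervals therefore has mass at least $\eps_n^{t+o(1)}$, while the interval of length $l_n$ adjoining it on the left has mass $O(\eps_n^p)$. On their union, a density in $W^{k,\infty}$ is within $Cl_n^k$ of a polynomial of degree less than $k$. Equivalence of norms on such polynomials gives $\eps_n^{t+o(1)}\le Cl_n^{k+1}+O(\eps_n^p)$, which proves the claim.
\end{ex}

\subsection{The drift.}
For $m=1$, finite type implies tameness by Rolle's theorem. In any dimension, drifts definable in an o-minimal structure are tame, by the uniform finiteness property of definable families \cite{DM}. This covers drifts built by finitely many algebraic operations and compositions from $\exp$, $\ln$ and $\arctan$. Applied to restricted analytic functions, the same property covers $a=$ linear $+$ periodic real analytic.

In this last class, compactness shows that finite type means just that no function $(a,v)$, $v\in S_m$, is constant. That condition is necessary in Corollary \ref{C2}. Indeed, if $(a,v)$ is constant, take an orthonormal basis containing $v$, and let $U$ have independent coordinates with L\'evy measure $\sum n\delta_{1/n!}$. Then $\rho_*=\infty$, but $(X(x,t),v)$ has no density by \cite[Example 2.3]{K}.

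\subsection{General overview.}
Yamazato's condition requires $\Pi(\R^m\setminus L)=\infty$ for every proper linear subspace $L$. It follows from $\rho_*>0$. Kulik proved that it gives absolute continuity for an invertible linear drift, and asked whether the same holds for a non-linear drift with invertible Jacobian. Theorem \ref{T4} shows that it does not, even for a noise for which every invertible linear drift gives a $C^\infty_b$-density.

We do not decide the critical case $t\rho=k+m$, nor the exact exponent when $\rho<\rho^*$. The constants in Theorem \ref{T3} are not claimed to be optimal.

\section{The energy identity and averaging over the time of a jump}

\subsection{Basic constructions.}
In this section $\|f\|$ and $\langle f,g\rangle$ refer to real $L_2(\R^m)$. The constants $c,C>0$ never depend on $\la$. For a diffeomorphism $\varphi$, let $W_\varphi f=(f\circ\varphi^{-1})|\det\nabla\varphi^{-1}|^{1/2}$. This operator is unitary, and $W_{\varphi\circ\psi}=W_\varphi W_\psi$. Let $T_uf=f(\cdot-u)$.

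Let $\varphi_s=X(\cdot,s)$ be the flow of \eqref{sde}. Since $\varphi_s-U_s$ solves an ordinary differential equation, the derivatives of $\varphi_s^{\pm1}$ of each order $\ge1$ have non-random bounds for $s\le t$. The operators $EW_{\varphi_s}$ form a contraction semigroup. Its generator acts on $\mathcal D=\{f\in H^2:|y|\nabla f\in L_2\}$ by
$$Gf=-(a+b_0,\nabla f)-\tfrac12f\dv a+\int\bigl[T_uf-f+(u,\nabla f)\1_{|u|\le1}\bigr]\Pi(du),$$
and $\langle Gf,f\rangle=-\frac12\int\|T_uf-f\|^2\,\Pi(du)$.

Fix $\delta\in(0,1/20)$, $M_0>0$, and an integer $M$ with $2M\delta>M_0+m+2$. For large $\la$ put
$$J_\la=1-\la^{-2}\sum_i\partial_i^2,\qquad \Phi=\la^{-2M}J_1^MJ_\la^{-2M},\qquad g_s=\Phi P_{x,s}.$$
With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the symbol $\phi$ of $\Phi$ satisfies
\begin{equation}\label{symb}
\phi(\xi)\asymp\min\bigl(\langle\xi\rangle/\la,\ \la/\langle\xi\rangle\bigr)^{2M},\qquad|\partial^\gamma\phi|\le C_\gamma\phi .
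\end{equation}
In particular, $g_s\ne0$ and $\|g_0\|\asymp\la^{m/2}$.

\begin{lem}\label{Len}
{\bf a.} We have $g\in C^1([0,t],L_2)\cap C([0,t],\mathcal D)$ and $\partial_sg_s=Gg_s+\mathcal Rg_s$, where $\|\mathcal R\|\le C$. Consequently,
\begin{equation}\label{en}
\frac d{ds}\ln\|g_s\|=-e(s)+O(1),\qquad e(s)=\frac1{2\|g_s\|^2}\int\|T_ug_s-g_s\|^2\,\Pi(du).
\end{equation}

{\bf b.} If $\|g_s\|\ge\la^{-M_0}$, then $f=g_s/\|g_s\|$ satisfies
$$\|f\1_{|y|>\la^{\delta/2}}\|+\|\hat f\1_{|\xi|<\la^{1-\delta}}\|\le C/\la,\qquad\|\nabla f\|\le C\la^{1+\delta}.$$
\end{lem}

\begin{proof}
We have $g_s=E\check\phi(\cdot-X(x,s))$, where $\check\phi$ is the kernel of $\Phi$. By \eqref{symb} and \eqref{mom}, $g\in C([0,t],\mathcal D)$ and $\||y|^pg_s\|\le C_p\la^{m/2}$ for all $p$. Since $|\hat g_s|\le\phi$, we also have
$$\|\hat g_s\1_{|\xi|<\la^{1-\delta}}\|\le C\la^{m/2-2M\delta},\qquad\||\xi|\hat g_s\1_{|\xi|>\la^{1+\delta}}\|\le C\la^{m+2-2M\delta}.$$
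This proves {\bf b}.

The operator in the forward equation for $P_{x,s}$ is the sum of $\mathcal Af=-\dv(af)$ and a Fourier multiplier. So {\bf a} holds with $\mathcal R=\Phi\mathcal A\Phi^{-1}-\mathcal A-\frac12\dv a$, provided this operator is bounded. Now
$$\Phi\mathcal A\Phi^{-1}-\mathcal A=J_\la^{-2M}[\mathcal A,J_\la^{2M}]+J_\la^{-2M}[J_1^M,\mathcal A]J_\la^{2M}J_1^{-M}.$$
Here $[J_1^M,\mathcal A]=\sum_{|\gamma|\le2M}c_\gamma\partial^\gamma$ with $c_\gamma\in C_b^\infty$, and the operators $\partial^\gamma J_1^{-M}$ are bounded. By the Leibniz rule, $[\mathcal A,J_\la^{2M}]$ and $c_\gamma J_\la^{2M}$ have the form $\sum_{|\gamma'|\le4M}(\la^{-1}\partial)^{\gamma'}\circ\tilde c_{\gamma'}$, with functions $\tilde c_{\gamma'}$ bounded uniformly in $\la$. Finally, the operators $J_\la^{-2M}(\la^{-1}\partial)^{\gamma'}$ are uniformly bounded.
\end{proof}

Split $[0,t]$ into $\lceil t\la^\delta\rceil$ \emph{windows} of equal length $\tau\sim\la^{-\delta}$. For a window $[t_0,t_0+\tau]$, let $\bar e$ be the mean of $e(s)$ over it.

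\begin{dfn}
A \emph{slow sequence} is a sequence $\la\to\infty$, with one window chosen for each $\la$, such that $\|g_{t_0}\|\ge\la^{-M_0}$ and $\bar e=O(\ln\la)$.
\end{dfn}

\begin{lem}\label{Lred}
Let $\kappa>0$ and $M_0=t\kappa$. If no slow sequence satisfies $\bar e\le\kappa\ln\la$, then $P_{x,t}\in H^\alpha$ for $\alpha<t\kappa-m/2$.
\end{lem}

\begin{proof}
For all large $\la$, either $\|g_s\|<\la^{-M_0}$ for some $s\le t$, or every window has $\bar e>\kappa\ln\la$. In both cases \eqref{en} gives $\|g_t\|\le C\la^{m/2-t\kappa}$. Since $\phi\ge c$ for $\la\le|\xi|\le2\la$, it remains to sum over dyadic $\la$.
\end{proof}

Along a slow sequence put $f_s=g_{t_0+s}/\|g_{t_0}\|$ for $s\in[0,\tau]$, and
$$d(u)=\Bigl(\frac1\tau\int_0^\tau\|T_uf_s-f_s\|^2\,ds\Bigr)^{1/2}.$$
The function $d$ is continuous, even and subadditive. By \eqref{en}, $\|f_s\|\to1$ uniformly in $s$, and so
\begin{equation}\label{dPi}
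\frac12\int d(u)^2\,\Pi(du)=(1+o(1))\,\bar e .
\end{equation}
The main tool is the following statement. In it, and in Sections 4 and 5,
$$\eps=\la^{-1+5\delta}.$$

\begin{prop}\label{P}
Along a slow sequence, let $\mu=\mu_\la$ be symmetric probability measures on the closed unit ball such that
\begin{equation}\label{q}
\limsup_\la\ \sup_{y\in\R^m,\,v\in S_m}\mu\{u:|(\Delta(y,u),v)|\le\eps\}\le q .
\end{equation}
Then $\limsup_\la\bigl|1-\frac12\int d(u)^2\mu(du)\bigr|\le q$.
\end{prop}

\subsection{Auxiliary lemmas.}
The first lemma uses Auerbach's device of a basis of maximal volume.

\begin{lem}\label{Lb}
For $\eta,R\in(0,1]$ there is an invertible matrix $\sK$ whose columns $z^1,\dots,z^m$ satisfy $d(z^i)\le\eta$ and $|z^i|\le R$, and for which
$$\int\bigl(|\sK^{-1}u|^2\wedge1\bigr)\Pi(du)\le4m\Bigl(\eta^{-2}\int d(u)^2\,\Pi(du)+R^{-2}Q^*(1)\Bigr).$$
\end{lem}

\begin{proof}
The set $\{z:d(z)\le\eta,\ |z|\le R\}$ is a compact neighbourhood of $0$. Choose the columns in it so as to maximize $|\det\sK|$. By Cramer's rule, $|\sK^{-1}z|\le\sqrt m$ on this set. If $\varsigma=\max(d(u)/\eta,|u|/R)\in(0,1]$, the set contains $\lfloor1/\varsigma\rfloor u$, and so $|\sK^{-1}u|\le2\sqrt m\,\varsigma$. Hence $|\sK^{-1}u|^2\wedge1\le4m(\varsigma^2\wedge1)$ for all $u$.
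\end{proof}

Consider functionals of a number $\theta\in(0,1]$ and a c\`adl\`ag path $\beta:[0,1]\to\R^m$ with $\beta(0)=0$. Let $\mathcal P$ be the smallest algebra of such functionals which contains the constants and the coordinates of $\beta(\theta)$, and is closed under $\sD\mapsto\int_0^\theta\sD(\theta',\beta)\,d\theta'$. Let $\mathcal P_n$ be the linear span of the products $\prod_{i=1}^n\sD_i(\theta_i,\beta_i)$ with $\sD_i\in\mathcal P$. Its elements are bounded on bounded sets of paths and continuous in the uniform norm, both uniformly in $\theta\in(0,1]^n$.

\begin{lem}\label{Lp}
Let $\sD\in\mathcal P_n$ be a non-zero functional, and let $\beta^\infty$ consist of $n$ independent standard Brownian motions. Then $\sD(\theta,\beta^\infty)\ne0$ almost surely, for almost every $\theta$.
\end{lem}

\begin{proof}
Suppose that $\sD(\theta^0,\beta)\ne0$. We may take the $\beta_i$ continuous, after approximating them boundedly and almost everywhere while keeping the values $\beta_i(\theta_i^0)$. Wiener measure has full support, so $E\sD(\theta^0,\beta^\infty)^2>0$. By Brownian scaling, $E\sD(\theta,\beta^\infty)^2$ is a polynomial in $\sqrt{\theta_1},\dots,\sqrt{\theta_n}$. It is therefore positive for almost every $\theta$. Finally, $\sD(\theta,\beta^\infty)$ belongs to a finite sum of Wiener chaoses, and such a variable is either constant or absolutely continuous \cite{Sh}.
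\end{proof}

Put $\ell=\la^{-1+2\delta}$. For a finite signed measure $\pi$ let
$$\Theta(\pi)=\sup_{|z|\le\ell}\|T_z\pi-\pi\|_{\rm var}.$$
This is a seminorm, and $\Theta(\pi)\le2\|\pi\|_{\rm var}$. Fix an even smooth probability density $\psi$ supported in the unit ball. Put $\psi_\ell=\ell^{-m}\psi(\cdot/\ell)$ and $\sH\pi=\pi-\psi_\ell*\pi$. Then $\|\sH\pi\|_{\rm var}\le\Theta(\pi)$.

\begin{lem}\label{Lpi}
Let $F$ be a Lipschitz map from an open box in $\R^m$ to $\R^m$, and let $\chi$ be smooth with compact support in the box. The image $\pi$ under $F$ of the measure $\chi\det\nabla F\,d\theta$ satisfies $\Theta(\pi)\le\ell\int\|\adj\nabla F\|\,|\nabla\chi|\,d\theta$.
\end{lem}

\begin{proof}
The columns of the adjugate matrix $\adj\nabla F$ are divergence free. This is Piola's identity, which extends to Lipschitz maps by mollification. Hence, for $f\in C_b^1$,
$$\int(\nabla f)(F)\,\chi\det\nabla F\,d\theta=-\int f(F)\,(\adj\nabla F)^*\nabla\chi\,d\theta .$$
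Apply this to $f(\cdot+sz)$ and integrate over $s\in[0,1]$.
\end{proof}

\subsection{Proof of Proposition \ref{P}.}
All limits are taken along the slow sequence.

\emph{Step 1. The auxiliary noise.} Apply Lemma \ref{Lb} with $\eta=(\ln\la)^{-2}$ and $R=\tau^{1/4}$. By \eqref{dPi},
$$\mathcal I:=\int(|\sK^{-1}u|^2\wedge1)\,\Pi(du)\le C\tau^{-1/2}.$$
The probability that $U$ has a jump with $|\sK^{-1}u|>1$ before time $\tau$ is at most $\tau\mathcal I\to0$. The compensated sum $U''$ of the other jumps satisfies $E\sup_{s\le\tau}|\sK^{-1}U''_s|^2\le4\tau\mathcal I$. Thus $\sup_{s\le\tau}|\sK^{-1}(U_s-bs)|\to0$ in probability, for a vector $b$ with $|b|\le|b_0|+\mathcal I$.

Add to $U$ an independent compound Poisson process which makes each of the jumps $\pm z^1,\dots,\pm z^m$ at rate $\ln\la/(2\tau)$. Call the sum $\omega$, and define $\beta$ by
\begin{equation}\label{om}
\omega(\tau\theta)=\tau b\theta+\sqrt{\ln\la}\;\sK\beta(\theta),\qquad\theta\in[0,1].
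\end{equation}
By the invariance principle, $\beta$ converges in law to a standard Brownian motion.

Let $\tilde\varphi_s$ be the flow of \eqref{sde} driven by $\omega$. The contraction semigroup $EW_{\tilde\varphi_s}$ has the generator $G+\frac{\ln\la}{2\tau}\sum_i(T_{z^i}+T_{-z^i}-2)$. By Lemma \ref{Len} and Duhamel's formula,
$$\sup_{s\le\tau}\|f_s-EW_{\tilde\varphi_s}f_0\|\le C\tau+m\eta\ln\la\to0 .$$
Therefore, uniformly in $s\le\tau$,
$$E\|W_{\tilde\varphi_s}f_0-f_s\|^2=1+\|f_s\|^2-2\langle EW_{\tilde\varphi_s}f_0,f_s\rangle\to0 .$$
Since $1-\frac12d(u)^2=\frac1\tau\int_0^\tau\langle T_uf_s,f_s\rangle\,ds+o(1)$, we obtain
\begin{equation}\label{B}
1-\frac12\int d(u)^2\mu(du)=\langle Bf_0,f_0\rangle+o(1),\qquad B=EW_h,
\end{equation}
where $h(y)=\tilde\varphi_{\tau\theta}^{-1}(\tilde\varphi_{\tau\theta}(y)+u)$. Here $\theta$ is uniform on $(0,1)$, $u$ has law $\mu$, and $\theta,u,\beta$ are independent. Replacing $u$ by $-u$ inverts $h$, so $B$ is a self-adjoint contraction.

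Put $Y_\theta=\tilde\varphi_{\tau\theta}-\omega(\tau\theta)$. Then
\begin{equation}\label{Y}
Y_\theta(y)=y+\tau\int_0^\theta a\bigl(Y_{\theta'}(y)+\omega(\tau\theta')\bigr)\,d\theta',\qquad Y_\theta(h(y))=Y_\theta(y)+u .
\end{equation}
In particular, $\nabla Y_\theta$ and $\nabla h$ are within $C\tau$ of the identity, and $h(y)$ is Lipschitz in $\theta$ for fixed $y,u,\beta$.

\emph{Step 2. Powers of $B$.} Fix an even $n>m/\delta$. Constants may now depend on $n$. Take independent copies $h_i$ of $h$, built from $(\theta_i,u_i,\beta_i)$, and put $F_i=h_i\circ\dots\circ h_1$ and $F=F_n$. Then
$$B^nf(y)=E\bigl[f(F(y))\,|\det\nabla F(y)|^{1/2}\bigr].$$
Let $\1_\la$ be the indicator of $\{|y|\le\la^{\delta/2}\}$, and put
$$\vartheta=\sup_{|y|\le2\la^{\delta/2}}\Theta(\text{law of }F(y)).$$
The self-adjoint operator $\1_\la\sH B^n\sH\1_\la$ has norm at most $2\vartheta+C\tau$ on $L_\infty$. It has the same bound on $L_1$ by duality, and on $L_2$ by interpolation. Lemma \ref{Len}{\bf b} gives $\|\sH\1_\la f_0-f_0\|\to0$, because $\ell\la^{1-\delta}\to\infty$. Hence
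\begin{equation}\label{pow}
|\langle Bf_0,f_0\rangle|^n\le\langle B^nf_0,f_0\rangle\le2\vartheta+o(1).
\end{equation}

\emph{Step 3. Non-degeneracy.} Fix $y$ and let $Z_i=\partial F(y)/\partial\theta_i$. Differentiating \eqref{Y} gives, for almost every $\theta$,
\begin{equation}\label{Z}
Z_i=\nabla F(y)\tilde Z_i,\qquad\tilde Z_i=-\tau\,\mathsf M_i\,\Delta(y_i,u_i).
\end{equation}
Here $y_i=Y^i(F_{i-1}(y))+\omega_i(\tau\theta_i)$ and $\mathsf M_i=[\nabla(Y^i\circ F_{i-1})(y)]^{-1}$, where $Y^i$ is the $i$-th copy of $Y_\theta$. Neither $y_i$ nor $\mathsf M_i$ depends on $u_i,\dots,u_n$. The matrices $\mathsf M_i$ and $\nabla F(y)$ are within $C\tau$ of the identity.

Put $\sigma=\la^{-1+3\delta}$, $n_0=\lfloor m/\delta\rfloor$ and $\mathcal N=\{\sum_iZ_iZ_i^*\ge\sigma^2\,\mathrm{Id}\}$. We claim that
\begin{equation}\label{deg}
\limsup_\la\ \sup_yP(\mathcal N^c)\le\binom n{n_0}q^{\,n-n_0}.
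\end{equation}
Let $\Sigma_i=\sigma^2\mathrm{Id}+\sum_{j\le i}\tilde Z_j\tilde Z_j^*$. Let $v_i$ be a measurably chosen unit eigenvector of $\Sigma_{i-1}$ for its least eigenvalue. Call step $i$ a success if $|(\tilde Z_i,v_i)|>\tau\eps/2$. By \eqref{q} and \eqref{Z}, the probability of failure, given $\theta$, $\beta$ and $u_1,\dots,u_{i-1}$, is at most $q+o(1)$.

On $\mathcal N^c$ the least eigenvalue of every $\Sigma_i$ is at most $3\sigma^2$. So on this event each success gives
$$\frac{\det\Sigma_i}{\det\Sigma_{i-1}}=1+(\Sigma_{i-1}^{-1}\tilde Z_i,\tilde Z_i)\ge\frac{\tau^2\eps^2}{12\sigma^2}\ge c\la^{2\delta}.$$
But $\det\Sigma_n/\det\Sigma_0\le C\la^{2m}$. For large $\la$ there are thus at most $n_0$ successes on $\mathcal N^c$, and \eqref{deg} follows.

\emph{Step 4. Polynomial approximation.} For an $m$-element set $I\subset\{1,\dots,n\}$, let $Z_I$ be the matrix with columns $Z_i$, $i\in I$. We claim that there is a finite-dimensional space $\mathcal P'\subset\mathcal P_n$, independent of $\la$, with the following property. For $|y|\le2\la^{\delta/2}$ and fixed $u_1,\dots,u_n$ in the unit ball,
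\begin{equation}\label{pol}
\det Z_I=\sD_\la(\theta,\beta)+O(\la^{-m-1}),\qquad\adj Z_I=\sA_\la(\theta,\beta)+O(\la^{-m-1}),
\end{equation}
where $\sD_\la$ and the entries of $\sA_\la$ belong to $\mathcal P'$. The errors are uniform in $y$, $u_i$, $\theta$, and in $\beta$ from any bounded set.

To see this, put $\varkappa_0=\tau^{1/8}$ and write
$$\tau a=\varkappa_0\tilde a,\qquad\tau b=\varkappa_0\tilde b,\qquad\sqrt{\ln\la}\,\sK=\varkappa_0\tilde{\sK}.$$
Uniformly in $\la$, the vector $\tilde b$ and the matrix $\tilde{\sK}$ are bounded, and $\tilde a$ is bounded with all its derivatives on the ball of radius $n+1$ about $y$. Keep $\tilde a,\tilde b,\tilde{\sK}$ fixed, and replace $\varkappa_0$ in \eqref{om}, \eqref{Y}, \eqref{Z} by a parameter $\varkappa\in[0,\varkappa_0]$. For bounded $\beta$ and large $\la$, all arguments of $\tilde a$ stay in that ball. So the $Z_i$ are smooth in $\varkappa$, with uniformly bounded derivatives of each order.

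Expand $\det Z_I$ and $\adj Z_I$ at $\varkappa=0$ to a fixed order $p>8(m+1)/\delta$. The remainders are $O(\la^{-m-1})$. At $\varkappa=0$ the map $Y_\theta$ is the identity and $h_i$ is the translation by $u_i$. Repeated differentiation of the integral equation in \eqref{Y} shows that each derivative of $Y_\theta(y)$ in $(\varkappa,y)$ at $\varkappa=0$ is a linear combination of finitely many fixed elements of $\mathcal P$. The derivatives of the inverses and compositions in \eqref{Y} and \eqref{Z} are polynomials in these, in $\theta_i$ and in $\beta_i(\theta_i)$. This proves \eqref{pol}.

\emph{Step 5. Smoothing.} Given $y$ and $\bar u=(u_1,\dots,u_n)$, let $\pi_{y,\bar u}$ be the conditional law of $F(y)$. We claim that
\begin{equation}\label{dich}
\sup_{|y|\le2\la^{\delta/2},\ \bar u}P(\mathcal N\mid\bar u)\,\Theta(\pi_{y,\bar u})\to0 .
\end{equation}
It suffices to take non-random $y,\bar u$, depending on $\la$, with $P(\mathcal N\mid\bar u)\ge c$ along a subsequence, and to show that $\Theta(\pi_{y,\bar u})\to0$ along a further subsequence. By Skorokhod's representation we may assume that $\beta\to\beta^\infty$ uniformly, almost surely, with $\theta$ independent of the paths.

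On $\mathcal N$, choose $I$ to maximize $|\det Z_I|$. Each $Z_i$ is a combination of the columns of $Z_I$ with coefficients in $[-1,1]$, so $\|Z_I^{-1}\|\le C/\sigma$. Along a subsequence there is therefore a fixed $I$ for which
\begin{equation}\label{good}
|\det Z_I|\ge c\sigma^m,\qquad\|\adj Z_I\|\le C|\det Z_I|/\sigma
\end{equation}
with probability bounded away from zero.

Fix a norm on $\mathcal P'$. By \eqref{pol}, tightness of $\beta$ and the first inequality in \eqref{good}, we have $N_\la:=\|\sD_\la\|\ge c\la^{-m}$. So the errors in \eqref{pol} are $o(N_\la)$. Passing to a subsequence, we get $\sD_\la/N_\la\to\sD\ne0$.

Next, $\|\sA_\la\|=O(N_\la/\sigma)$. Otherwise, along a subsequence, $\sigma\|\sA_\la\|/N_\la\to\infty$ and $\sA_\la/\|\sA_\la\|\to\sA\ne0$. By Lemma \ref{Lp}, $\sigma\|\adj Z_I\|/N_\la$ would then tend to infinity almost surely, while $\det Z_I/N_\la$ stays bounded. This contradicts \eqref{good}.

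Thus, for almost every realization of the paths, and uniformly in $\theta$,
$$\det Z_I/N_\la\to\sD(\theta,\beta^\infty),\qquad\|\adj Z_I\|/N_\la=O(1/\sigma).$$
The limit is bounded, and by Lemma \ref{Lp} it is non-zero for almost every $\theta$. Fix such a realization and $\eta'>0$. Choose $\chi\in C_c^\infty((0,1)^n)$ with $\int|\chi\sD-1|\,d\theta<\eta'$. Apply Lemma \ref{Lpi} in the variables $\theta_i$, $i\in I$, and integrate over the other variables. We find that the image of $\chi N_\la^{-1}\det Z_I\,d\theta$ under $\theta\mapsto F(y)$ has $\Theta=O(\ell/\sigma)=O(\la^{-\delta})$.

Hence the image of $d\theta$ has $\limsup\Theta\le2\eta'$, and $\eta'$ is arbitrary. Averaging over the paths gives $\Theta(\pi_{y,\bar u})\to0$, which proves \eqref{dich}.

\emph{Step 6. Conclusion.} By \eqref{dich}, $\Theta(\pi_{y,\bar u})\le2P(\mathcal N^c\mid\bar u)+o(1)$ uniformly. Average over $\bar u$ and use \eqref{pow} and \eqref{deg}:
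$$\limsup_\la|\langle Bf_0,f_0\rangle|^n\le4\binom n{n_0}q^{\,n-n_0}.$$
Take $n$-th roots and let $n\to\infty$. In view of \eqref{B}, the proposition is proved. \qed

\section{Smoothness of the density}

Very small jumps are handled by passing to their multiples. For $\varsigma>0$ let $j(u)=\lceil\varsigma/|u|\rceil$. Then
\begin{equation}\label{mult}
\varsigma\le|j(u)u|\le\max(|u|,2\varsigma),\qquad d(u)\ge\frac{d(j(u)u)}{j(u)},\qquad\frac1{j(u)^2}\ge\frac{|u|^2}{4\varsigma^2}\wedge1 .
\end{equation}
Every finite measure belongs to $H^\alpha$ for $\alpha<-m/2$, so we may assume that the relevant index is positive.

\subsection{Proof of Theorem \ref{T1}.}
Let $0<\kappa<\kappa'<\rho/r$. Choose $\varrho$ and $\delta$ with $(1-5\delta)\rho(\varrho)>r\kappa'$. Let $D$ correspond to $\varrho/2$ in Definition \ref{Kr}, and put $\varsigma=(2/\varrho)(2\eps/D)^{1/r}$. Let $w_1,\dots,w_p$ be a $\varrho/2$-net in $S_m$. Every cone $V(w,\varrho/2)$ contains one of the cones $V_i=V(w_i,\varrho)$. Hence for all $y,v$ there is $i$ such that
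\begin{equation}\label{cone}
|(\Delta(y,u),v)|\ge2\eps,\qquad u\in V_i,\quad\varsigma\le|u|<D .
\end{equation}

Let $\Pi_1$ be the image of $j(u)^{-2}\1_{|u|<D}\,\Pi(du)$ under $u\mapsto j(u)u$. For large $\la$ it is a finite measure on $\{\varsigma\le|u|<D\}$. Since $\ln(1/\varsigma)\sim\frac{1-5\delta}r\ln\la$, \eqref{mult} gives $\Pi_1(V_i)\ge\kappa'\ln\la$ for all $i$. Let $\Pi_2$ have the density $\max_i\1_{V_i}\kappa'\ln\la/\Pi_1(V_i)$ with respect to $\Pi_1$. Then
$$\Pi_2\le\Pi_1,\qquad\Pi_2(V_i)\ge\kappa'\ln\la,\qquad\Lambda:=\Pi_2(\R^m)\le p\kappa'\ln\la .$$

Suppose that a slow sequence has $\bar e\le\kappa\ln\la$. We may assume that $\kappa'\ln\la/\Lambda$ converges, and we call the limit $1-q$. The cones $V_i$ are symmetric, so by \eqref{cone} the symmetrization $\mu$ of $\Pi_2/\Lambda$ satisfies \eqref{q}. By \eqref{dPi}, \eqref{mult} and Proposition \ref{P},
$$(1+o(1))\,\bar e\ge\frac\Lambda2\int d(u)^2\mu(du)\ge\Lambda(1-q-o(1))=(\kappa'-o(1))\ln\la .$$
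This is a contradiction. Lemma \ref{Lred} gives the first assertion. The second follows from the embedding $H^\alpha\subset C_b^k$ for $\alpha>k+m/2$. \qed

\subsection{Proof of Theorem \ref{T3}.}
Take $\delta=1/25$ and $\varsigma=\eps^{1/(2r)}=\la^{-2/(5r)}$. By Lemma \ref{Lred}, it suffices to show that along every slow sequence $\liminf\bar e/\ln\la$ is at least $c\rho$ in case {\bf a}, and at least $c\rho_*$ in case {\bf b}.

Given an integer $L\ge1$ and $q<1$, put $\eta=\sqrt{1-q}/(mL)$. Suppose that vectors $z^1,\dots,z^m$ satisfy $|z^i|\le1/(mL)$ and $d(z^i)\le\eta$. Their \emph{grid measure} $\mu$ is the law of $\sum j_iz^i$, where the $j_i$ are independent and uniform on $\{-L,\dots,L\}$. By subadditivity, $\frac12\int d(u)^2\mu(du)\le(1-q)/2$. So Proposition \ref{P} gives:
\begin{equation}\label{grid}
\text{grid measures cannot satisfy \eqref{q} along any subsequence.}
\end{equation}

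{\bf a.} Take $L=r$ and $q=1-(2r+1)^{-m}$. Fix $\varrho\in(0,1)$ and a small $R>0$. Suppose that, along a subsequence, every cone $V(w,\varrho)$ contains a vector $z$ with $\varsigma\le|z|\le R$ and $d(z)\le\eta$. Choose such vectors $z^1,\dots,z^m$ successively, each time with $w$ orthogonal to the previous ones. The directions $z^i/|z^i|$ then have determinant at least $\varrho^m$ in modulus.

Fix $y,v$. Since $a$ is of type $r$, some mixed derivative of $(a,v)$ along these directions, of order between $1$ and $r$, has modulus at least $c_\varrho$ at $y$. If $R$ is small in terms of $\varrho$ and $a$, its modulus stays above $c_\varrho/2$ within distance $rR$ of $y$. The corresponding mixed difference with steps $z^i$ is then at least $c_\varrho\varsigma^r/2\gg\eps$ in modulus.

This difference is a combination, with bounded coefficients, of the values $(\Delta(y,u),v)$ at grid points $u$. So one of these values exceeds $\eps$ in modulus. Thus \eqref{q} holds, contrary to \eqref{grid}.

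For all large $\la$ there is therefore a cone $V(w,\varrho)$ in which $d(z)>\eta$ whenever $\varsigma\le|z|\le R$. By \eqref{mult},
$$\int d(u)^2\,\Pi(du)\ge\eta^2\int_{V(w,\varrho)}\Bigl(\frac{|u|^2}{4\varsigma^2}\wedge1\Bigr)\Pi(du)-\Pi(|u|>R).$$
Hence $\liminf\bar e/\ln\la\ge\eta^2\rho(\varrho)/(5r)$. As $\eta$ does not depend on $\varrho$, we may let $\varrho\to0$.

{\bf b.} Take $L=mN$, $q=1/2$ and $R=1/(m(2L+1))$, and let $\sK$ be given by Lemma \ref{Lb}. Suppose that $\|\sK^{-1}\|\le1/\varsigma$ along a subsequence. Then the parallelepiped $\mathcal Q=\sK[-L-\frac12,L+\frac12]^m$ contains the ball of radius $\varsigma$ about $0$. Fix $y,v$ and let $\mathcal S=\{u:|(\Delta(y,u),v)|\le\eps\}$.

On each ball of radius $\varsigma$, some pure directional derivative of $(a,v)$, of order $i\in[1,r]$, has modulus at least $c$. Recall the elementary estimate $|\{s:|f(s)|\le\eps\}|\le C\eps^{1/i}$ for a function with $|f^{(i)}|\ge c$ on an interval. It shows that $\mathcal S$ fills at most a fraction $C\eps^{1/r}/\varsigma=C\varsigma$ of each such ball. Averaging over the balls centred in $2\mathcal Q$ gives $|\mathcal S\cap\mathcal Q|\le C\varsigma|\mathcal Q|$.

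By tameness, $\mathcal S$ meets each segment in $\mathcal Q$ parallel to some $z^i$ in at most $N$ intervals. The length of an interval and the number of integers in it differ by at most $1$. Replacing Lebesgue measure by counting measure one coordinate at a time, we get for the grid measure
$$\mu(\mathcal S)\le C\varsigma+\frac{mN}{2L+1}\le\frac12+o(1).$$
This contradicts \eqref{grid}.

So $\|\sK^{-1}\|>1/\varsigma$ for all large $\la$, and there is $\xi$ with $|\xi|=1/\varsigma$ and $|\sK^*\xi|\le1$. Then $|(\xi,u)|\le|\sK^{-1}u|$. Lemma \ref{Lb} and \eqref{dPi} give $Q_*(\xi)\le9m\eta^{-2}\bar e+C$. Since $\ln|\xi|=\frac2{5r}\ln\la$, the theorem is proved. \qed

\subsection{Proof of Corollary \ref{C2}.}
Theorem \ref{T3}{\bf b} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Under (iii), the density is in $C_b^\infty$ and has all moments. By interpolation on unit balls it is a Schwartz function. On the other hand,
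$$|\hat p_{x,t}(\xi)|=\exp\Bigl\{-\int_0^t\!\!\int\bigl(1-\cos(e^s(\xi,u))\bigr)\Pi(du)\,ds\Bigr\}\ge\exp\{-2te^{2t}Q_*(\xi)\}.$$
Hence $Q_*(\xi)/\ln|\xi|\to\infty$. \qed

\section{Irregularity of the density}

We prove Theorem \ref{T2} by bounding $g_t$ from below in $L_2$ and from above in $L_1$. Fix $\delta\in(0,1/20)$, put $M_0=t(3\rho+1)$ and $\kappa=(1-7\delta)\rho$, and require also that $M\ge k+|\alpha|$. Since $\rho^*=\rho$, we can let $\la\to\infty$ along a sequence with
\begin{equation}\label{seq}
Q^*(\la^{1+2\delta})=\bigl((1+2\delta)\rho+o(1)\bigr)\ln\la .
\end{equation}

There is $c_0>0$ such that, for $\Gamma=\{\eps/c_0<|u|\le1\}$, large $\la$, and all $y\in\R^m$, $v\in S_m$,
\begin{equation}\label{eff}
\Pi\{u\in\Gamma:|(\Delta(y,\pm u),v)|\ge c_0|u|\text{ for both signs}\}\ge\kappa\ln\la .
\end{equation}
This is trivial for $\rho=0$. Otherwise choose $\varrho$ with $(1-6\delta)\rho(\varrho)>\kappa$, take $D$ and $w$ from Definition \ref{Kr}, and put $c_0=D\varrho$. Consider the integral defining $\rho(\varrho)$ at the frequency $\la^{1-6\delta}$. The jumps with $|u|\ge D$ contribute $O(1)$ to it. Those with $|u|\le\eps/c_0$ contribute at most $C\la^{-2\delta}Q^*(\la)=o(1)$. The remaining jumps in $V(w,\varrho)$ belong to the set in \eqref{eff}.

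\subsection{The lower bound in $L_2$.}
Let $\Gamma_0=\{\la^{-1-2\delta}<|u|\le1\}$ and $\Lambda=\Pi(\Gamma_0)\le Q^*(\la^{1+2\delta})$. Suppose that $\|g_s\|\ge\la^{-M_0}$. By the gradient bound in Lemma \ref{Len}{\bf b} and by \eqref{seq}, the jumps outside $\Gamma_0$ contribute $O(1)$ to $e(s)$. So
$$e(s)\le2\Lambda+O(1)\le(3\rho+1)\ln\la .$$
Since $\|g_0\|\asymp\la^{m/2}$, \eqref{en} and continuity show that $\|g_s\|\ge\la^{-M_0}$ on the whole of $[0,t]$.

The windows with the largest $\bar e$ thus form a slow sequence. If $\rho=0$, then $\bar e=o(\ln\la)$. If $\rho>0$, let $\mu$ be the symmetrization of $\Lambda^{-1}\Pi|_{\Gamma_0}$. By \eqref{seq} and \eqref{eff}, it satisfies \eqref{q} with $q=9\delta$. Proposition \ref{P} then gives
$$\bar e\le(1+9\delta+o(1))\Lambda\le\bigl((1+12\delta)\rho+o(1)\bigr)\ln\la .$$
In both cases, by \eqref{en},
\begin{equation}\label{low}
\|g_t\|_{L_2}\ge\la^{m/2-(1+12\delta)t\rho-o(1)} .
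\end{equation}
If $P_{x,t}\in H^\alpha$, then $\|g_t\|_{L_2}\le C\la^{-\alpha}$ by \eqref{symb}. As $\delta$ is arbitrary, $\alpha\le t\rho-m/2$. This is the first assertion of the theorem.

\subsection{The upper bound in $L_1$.}

\begin{lem}\label{Ltv}
Let $\rho>0$ and $0<\theta\le\delta/(4\kappa)$. Then $\Theta(P_{y,\theta})\le\la^{-\theta\kappa+o(1)}$ uniformly in $|y|\le\la^{\delta/2}$.
\end{lem}

\begin{proof}
Call the jumps $(s_i,u_i)$ with $s_i\le\theta$ and $u_i\in\Gamma$ \emph{marked}. Their rate is $O(\ln\la)$. Write $X=X(y,\cdot)$ and $\mathcal E_s=\nabla\varphi_s(y)$. As in \cite[Lemma 4.1]{K}, for almost all positions of the marked jumps,
$$\frac{\partial X(\theta)}{\partial s_i}=-|u_i|\,\mathcal E_\theta\zeta_i,\qquad\zeta_i=\mathcal E_{s_i}^{-1}\frac{\Delta(X(s_i-),u_i)}{|u_i|}.$$

Select up to $m$ marked jumps successively. At each stage take a unit vector $v$ orthogonal to the $\zeta_i$ already selected, and wait for the next marked jump with $|(\zeta_i,v)|\ge c_1=c_0\exp(-\theta\sup\|\nabla a\|)$. By \eqref{eff}, such jumps arrive with intensity at least $\kappa\ln\la$. So the probability of selecting fewer than $m$ is at most
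$$\la^{-\theta\kappa}\sum_{j<m}\frac{(\theta\kappa\ln\la)^j}{j!}=\la^{-\theta\kappa+o(1)} .$$
If $m$ jumps are selected, their vectors $\zeta_i$ have determinant at least $c_1^m$ in modulus.

Split $[0,\theta]$ into equal cells of length $\tau\sim\la^{-\delta}$. Let $U'$ be $U$ minus the sum of the marked jumps. Per unit time it has mean $O(\ln\la)$ and bounded variance. Condition on $U'$, on the values of the marked jumps, and on the cells which contain them. By the inequalities of Markov and Doob, the following hold outside an event of probability $O(\tau^{1/2}\ln\la)$:
\begin{itemize}
\item no cell contains two marked jumps;
\item $U'$ oscillates by at most $\tau^{1/4}$ on each cell containing a marked jump;
\item $\sup_{s\le\theta}|U'_s|$ and the number of marked jumps are at most $\tau^{-1/2}$.
\end{itemize}
The times $s_i$ are then independent and uniform in their cells, and $|a(X)|\le C\tau^{-1/2}$. Moving the $s_i$ within their cells changes $U$ by at most $\tau^{1/2}$ in $L_1(0,\theta)$. By Gronwall's lemma it changes $X-U$ and $\mathcal E$ by $O(\tau^{1/2})$. Hence it changes each $X(s_i-)$, and each $\mathcal E_\theta\zeta_i$, by $O(\tau^{1/4})$.

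Suppose that, for some position of the times, $m$ of the vectors $\zeta_i$ have determinant at least $c_1^m$ in modulus. Fix the other times, and use the corresponding $m$ variables $|u_i|s_i$. They are uniform in a box with sides at least $\tau\eps$. On this box $X(\theta)$ has bounded gradient. Its Jacobian is bounded away from zero and constant up to $O(\tau^{1/4})$.

Apply Lemma \ref{Lpi} with $\chi$ approximating the indicator of the box. The conditional law of $X(\theta)$ then has $\Theta\le C(\tau^{1/4}+\ell/(\tau\eps))\le C\la^{-\delta/4}$. Adding the probabilities of the exceptional events proves the lemma.
\end{proof}

The operator $J_\la^{-1}$ is convolution with a probability density whose first absolute moment is $C/\la$, and
$$\Phi=\bigl[1-(1-\la^{-2})J_\la^{-1}\bigr]^MJ_\la^{-M}.$$
From this and the definition of $\Phi$,
\begin{equation}\label{Phi}
\begin{gathered}
\|\Phi\pi\|_{L_1}\le2^M\|\pi\|_{\rm var},\qquad\|\Phi f\|_{L_1}\le C\la^{-2M}\|f\|_{W^{2M,1}},\\
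\|\Phi f\|_{L_\infty}\le C\la^{-k}\|f\|_{W^{k,\infty}} .
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{up}
\|g_t\|_{L_1}\le\la^{-t\kappa+o(1)} .
\end{equation}
For $\rho=0$ this follows from \eqref{Phi}. Otherwise fix $n$ with $\theta=t/n\le\delta/(4\kappa)$, and write $\pi P_s=\int P_{y,s}\,\pi(dy)$. Put $\pi_0=\delta_x$ and $\pi_i=\sH((\1_\la\pi_{i-1})P_\theta)$. Then
$$P_{x,t}=\pi_n+\sum_{i=1}^n\bigl[\psi_\ell*((\1_\la\pi_{i-1})P_\theta)\bigr]P_{t-i\theta}+\sum_{i=1}^n\bigl((1-\1_\la)\pi_{i-1}\bigr)P_{t-(i-1)\theta}.$$
By Lemma \ref{Ltv}, $\|\pi_n\|_{\rm var}\le\la^{-t\kappa+o(1)}$. The bounds on the derivatives of the flow make $\pi\mapsto\pi P_s$ bounded on $W^{2M,1}$. So $\Phi$ maps the first sum to a function of $L_1$-norm at most $C(\la\ell)^{-2M}\le C\la^{-M_0}$. The measures $|\pi_i|$ have all moments bounded uniformly in $\la$, so the second sum has variation $O(\la^{-p})$ for every $p$. This proves \eqref{up}.

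Finally, let $p_{x,t}\in W^{k,\infty}$. By \eqref{low}, \eqref{Phi} and \eqref{up},
$$C\la^{-k}\ge\|g_t\|_{L_\infty}\ge\frac{\|g_t\|_{L_2}^2}{\|g_t\|_{L_1}}\ge\la^{m-(1+31\delta)t\rho-o(1)} .$$
As $\delta$ is arbitrary, $t\rho\ge k+m$. Theorem \ref{T2} is proved. \qed

\section{Failure of absolute continuity}

We prove Theorem \ref{T4}.

\emph{The noise.} Let $n_1$ be large. Put $u_n=(2^{-n^2},2^{-n^3})$ and $\Pi=\sum_{n\ge n_1}n^4\delta_{u_n}$, and let $U=(U^1,U^2)$ be the sum of its jumps. We have $|u_n|\le1/2$ and $|\det(u_n,u_{n+1})|\ge2^{-2n^3}$. So if $2^{2n^3}\le|\xi|<2^{2(n+1)^3}$, one of $|(\xi,u_n)|$, $|(\xi,u_{n+1})|$ is at least $1$, and $Q_*(\xi)\ge n^4$. Thus $\rho_*=\infty$.

Consider the compact set
$$\mathcal C=\Bigl\{\sum_{n\ge n_1}j_nu_n:\ j_n\in\{0,1,\dots,n^6\}\Bigr\}.$$
By Markov's inequality, $U$ stays in $\mathcal C$ up to time $t$ with probability at least $1-t\sum n^{-2}$. The projection $\mathcal C_1$ of $\mathcal C$ to the first axis is covered by $\prod_{i\le n}(i^6+1)$ intervals of length $2^{-n^2}$, for every $n$. So $\mathcal C_1$ is a null set.

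Suppose that two sequences $(j_i)$ first differ at the index $n$. The first coordinates of the corresponding points differ by at least $2^{-n^2-1}$, and the second coordinates by at most $2n^62^{-n^3}$. Hence $\mathcal C$ is the graph of a function $f$ on $\mathcal C_1$ with $|f(y)-f(y')|\le C_p|y-y'|^p$ for every $p$. By Whitney's theorem \cite{Wh}, such a function extends to $f\in C^\infty(\R)$ with all derivatives of order $\ge1$ vanishing on $\mathcal C_1$. In particular, $f(0)=f'(0)=0$.

\emph{The drift.} The map $\Psi(y,w)=(y+w^2/2,\ f(y)+w)$ satisfies $\Psi(0)=0$ and $\nabla\Psi(0)=\mathrm{Id}$. Define $a_0$ near the origin by
$$a_0(\Psi(y,w))=(1+y)\,(w,1).$$
Then $A=\nabla a_0(0)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Multiply the remainder $a_0(z)-a_0(0)-Az=O(|z|^2)$ by a smooth cut-off supported in a small ball. This gives a smooth drift $a$ on $\R^2$ which equals $a_0$ near $0$, is affine outside that ball, and satisfies $\|\nabla a-A\|\le1/2$. So $\|\nabla a^{-1}\|\le2$.

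\emph{The solution.} Put $w_s=\int_0^s(1+U^1_{s'})\,ds'$. As $t\to0$, with probability tending to one, $U_s\in\mathcal C$ for all $s\le t$ and $(U_s^1,w_s)$ stays in a prescribed neighbourhood of $0$. On this event, for $s\le t$,
$$\Psi(U_s^1,w_s)=U_s+(w_s^2/2,\ w_s)=U_s+\int_0^sa\bigl(\Psi(U^1_{s'},w_{s'})\bigr)\,ds' .$$
By uniqueness, $X(0,t)=\Psi(U_t^1,w_t)$ belongs to $\mathcal Z=\Psi(\mathcal C_1\times\R)$. This set is a smooth image of a null set, and so is null. The theorem is proved. \qed

\end{document}
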